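# The Hamiltonicity threshold for edge-chromatic critical graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Δ-critical graph of order n with Δ ≥ n/2 + 16 is Hamiltonian, with no assumption that n is large. This improves the bound 2n/3 + 12 of Cao, Chen, Jiang, Liu and Lu, and is best possible up to the additive constant. For large n we characterise the non-Hamiltonian Δ-critical graphs with Δ ≥ (1/3 + ε)n. It follows that, for large Δ, the smallest non-Hamiltonian Δ-critical graph has exactly 2Δ + 5 vertices.

## 1. Introduction

Graphs are finite and simple. A graph G of maximum degree Δ is **Δ-critical** if it has no proper edge colouring with Δ colours but every proper subgraph has one. We write n = |V(G)| and def(v) = Δ − d(v). For a vertex set R, let N[R] be its closed neighbourhood, and let def(R) be the sum of def(v) over v ∈ R. The graph G is **overfull** if |E(G)| > Δ⌊n/2⌋.

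### Previous results

A Δ-critical graph is known to be Hamiltonian under each of the following conditions:

- Δ ≥ 6n/7 (Luo and Zhao [10]);
- Δ ≥ 4n/5 (Luo, Miao and Zhao [9]);
- Δ ≥ 3n/4 (Chen, Chen and Zhao [4]);
- Δ ≥ 2n/3 + 12 (Cao, Chen, Jiang, Liu and Lu [3]).

To my knowledge, the last two are the best bounds valid for all n.

Luo and Zhao [10] also proved that *overfull* Δ-critical graphs with Δ ≥ n/2 are Hamiltonian. In 2026 the Overfull Conjecture was proved for sufficiently large n. Chen, McDonald and Shan [6] treated Δ ≥ (1 + ε)n/2, and Chen, Folz and Shan [5] treated Δ ≥ 2⌊(n − 1)/8⌋. Together with [10], this gives Hamiltonicity for Δ ≥ n/2 once n exceeds an unspecified constant.

### New results

We improve both the bound for all n and the bound for large n.

**Theorem 1.** *Every Δ-critical graph of order n with Δ ≥ n/2 + 16 is Hamiltonian.*

Theorem 1 contains the theorem of [3]. Indeed, n − 1 ≥ Δ ≥ 2n/3 + 12 forces n ≥ 39, and then 2n/3 + 12 > n/2 + 16. The proof is elementary and self-contained. It rests on an expansion property of all critical graphs, whatever their density.

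**Theorem 2.** *In a Δ-critical graph, every set R of vertices of degree at most Δ − 17 satisfies |N[R]| ≥ 3|R|.*

For large n we go well below n/2.

**Theorem 3.** *For every ε > 0 there is n₀ such that the following holds. A Δ-critical graph G of order n ≥ n₀ with Δ ≥ (1/3 + ε)n is non-Hamiltonian if and only if it has a vertex x of degree 2 such that G − N[x] is disconnected. In particular, G is Hamiltonian if δ(G) ≥ 3.*

The constant 1/3 in this characterisation cannot be lowered (Section 4). We also determine the exact threshold for large Δ.

**Theorem 4.**

*(a) For every Δ ≥ 3 there is a non-Hamiltonian Δ-critical graph of order 2Δ + 5.*

*(b) For all sufficiently large Δ, every Δ-critical graph of order at most 2Δ + 4 is Hamiltonian.*

Thus the least order of a non-Hamiltonian Δ-critical graph lies between 2Δ − 31 and 2Δ + 5 for every Δ ≥ 3, and equals 2Δ + 5 for large Δ. We do not determine it for every Δ.

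### Results used

We use Vizing's theorem and two standard facts [12]. Critical graphs with Δ ≥ 2 are 2-connected. They also satisfy **Vizing's Adjacency Lemma (VAL)**: for each edge xy, the vertex y has at least def(x) + 1 neighbours of degree Δ other than x.

The next two results are used only for Theorems 3 and 4(b). The first is from a recent preprint.

**Theorem A** (Chen, Folz and Shan [5, Corollary 1.4]). *Every Δ-critical graph of sufficiently large order n with Δ ≥ 2⌊(n − 1)/8⌋ has odd order and exactly Δ(n − 1)/2 + 1 edges.*

A digraph of order n is a **robust (ν, τ)-outexpander** if, for every vertex set S with τn < |S| < (1 − τ)n, at least |S| + νn vertices have at least νn in-neighbours in S.

**Theorem B** (Kühn, Osthus and Treglown [8]). *For every η > 0 there is τ > 0 with the following property. For each 0 < ν ≤ τ, every robust (ν, τ)-outexpander of sufficiently large order n with all in- and out-degrees at least ηn has a directed Hamilton cycle.*

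## 2. An adjacency lemma

Comparing the low-degree neighbours of several neighbours of one vertex goes back to Woodall [13] and was developed in [2, 3]. Lemma 6 below adapts the recolouring that ends the proof of [3, Lemma 4]. Our main addition is to count where the Kempe chains starting at one vertex end. This lets us work with vertices of constant deficiency.

Let G be Δ-critical. A *colouring* is a proper edge colouring with Δ colours. A vertex *sees* the colours on its edges and *misses* the others. An *(α, β)-chain* is a component of the spanning subgraph formed by the edges coloured α or β. To *swap (α, β) at v* is to interchange these colours on the chain containing v.

Call a vertex v **low** if def(v) ≥ 17. Throughout this section, fix a low vertex x, a neighbour y of x, and a colouring φ of G − xy. Let A be the set of colours missing at x, and put

$$a=|A|=\operatorname{def}(x)+1\ge 18,\qquad D=d(x)-1.$$

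Exactly D colours lie outside A.

### 2.1 Recolouring operations

A **state** with **root** r ∈ N(x) is a colouring of G − xr in which the set of colours missing at x is A. The root always misses some colour. Since G is not colourable, *the root misses no colour of A*.

If r misses c and α ∈ A, then x and r are the two ends of one (α, c)-chain. Otherwise a swap at r would make r miss α. Consequently:

**(K)** If r misses c, α ∈ A, and v ∉ {x, r} misses α or c, then the (α, c)-chain containing v avoids x and r.

We use two operations on states.

**Release.** Suppose that r misses c and that u ∈ N(r) ∖ {x} misses α ∈ A. To *release ru using (α, c)*, swap (α, c) at u and then recolour ru with c. By (K), this gives a state with root r in which r misses the old colour of ru. In particular, that colour is not in A. No other edge at x or r changes colour.

**Shift.** Suppose that r misses k. Then k ∉ A, so some edge xz has colour k. To *shift k*, colour xr with k and uncolour xz. This gives a state with root z in which z misses k.

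Consider a state with root y, and let xz be an edge of colour k. Call z **accessible** if either

- y misses k, or
- y has an edge yw of colour k such that w misses some α ∈ A.

In the second case we designate one such α as the **key**. In the first case there is no key.

**Lemma 5.** *Let z be accessible, and let β, β′ ∈ A differ from the key. Then z does not miss β. Moreover, there is no edge zv of colour β such that v ≠ x and v misses β′.*

*Proof.* If there is a key, use it to release yw. Then shift k. The root is now z, and the colour classes of β and β′ are unchanged. Hence z does not miss β. If an edge zv as described existed, releasing it would make the root miss β. ∎

**Lemma 6.** *Consider a state with root r, and let c be a colour missing at r. Let β, β′, η, η′ ∈ A be distinct. Let zv be an edge of colour j ∉ A, where z ∉ {x, r}, v ≠ x, and v misses β. Suppose that either*

*(i) r misses j, or*

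*(ii) r has an edge ru of colour j such that u misses both η and η′.*

*Then there is a state with root r in which zv has colour β and v misses β′. It agrees with the given state on all edges at x and r, and on all colour classes except those of c, j, β, β′, η, η′.*

*Proof.* Note that v ≠ r, because v misses β.

In case (i), swap (β, j) at v. Now zv has colour β and v misses j. Then swap (β′, j) at v, so that v misses β′. By (K), both chains avoid x and r.

In case (ii), first release ru using (η, c). Now r misses j, while zv still has colour j and v still misses β. Perform the two swaps of case (i). The vertex u still misses η′, so we can release ru using (η′, j). This restores the colour j on ru and does not affect the classes of β and β′. ∎

### 2.2 Tied and loose vertices

In the fixed colouring φ, for α ∈ A and γ ∉ A, the (α, γ)-chain containing x is a path starting at x. For w ≠ x, let t(w) be the number of pairs (α, γ) for which this path ends at w. The values t(w) sum to aD.

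Call a low vertex w ≠ x **tied** if t(w) ≥ 11(a − 4), and **loose** otherwise. The set T of tied vertices satisfies

$$|T|\le \frac{aD}{11(a-4)}\le\frac{18D}{154}\le\frac{2D}{17}.\tag{1}$$

If y is low, then t(y) ≥ 18a. So y is never loose.

**Lemma 7.** *Let K be a set of at most three colours. Let u₁, …, uₘ be loose vertices, not necessarily distinct, each of which sees a colour of K under φ. Suppose that m + |K ∩ A| ≤ 5. Then there are distinct colours α₁, …, αₘ ∈ A ∖ K and a state with root y in which each uᵢ misses αᵢ, and each colour of K has the same class as in φ.*

*Proof.* All choices are made with respect to φ. First, for as long as possible, take an unassigned index i and give it an unused colour αᵢ ∈ A ∖ K that is missing at uᵢ. For these indices put γᵢ = αᵢ.

Now treat the remaining indices in turn. The vertex uᵢ misses at least 17 colours. At most two of these are in K, and at most four are previously chosen γ's. This leaves at least 11 candidates for γᵢ. None of them is in A, since the first phase could not be continued.

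The set A ∖ K contains at least a − |K ∩ A| − (m − 1) ≥ a − 4 unused candidates for αᵢ. Since uᵢ is loose, we can choose candidates αᵢ and γᵢ such that the (αᵢ, γᵢ)-path from x does not end at uᵢ. As uᵢ misses γᵢ, it does not lie on that path.

The sets {αᵢ, γᵢ} are pairwise disjoint and avoid K. For each i with αᵢ ≠ γᵢ, swap (αᵢ, γᵢ) at uᵢ. These swaps do not interfere with one another and do not affect x. They give the required state. ∎

We call this operation **loading u₁, …, uₘ while protecting K**.

### 2.3 Disjoint colour sets

With respect to φ, define:

- L, the set of colours that are missing at y or appear on an edge from y to a loose vertex;
- Z = {z ∈ N(x) ∖ {y} : φ(xz) ∈ L};
- M(z), for z ∈ Z, the set of colours on edges from z to loose vertices.

**Lemma 8.** *No vertex of Z is loose. The sets A, L and M(z), for z ∈ Z, are pairwise disjoint.*

*Proof.* For z ∈ Z write k(z) = φ(xz). If y sees k(z), let w(z) be the loose vertex joined to y in that colour. Otherwise w(z) is undefined and is omitted from the lists below. Loading w(z) while protecting k(z) makes z accessible, with the loaded colour as key.

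Each step starts afresh from φ. Whenever Lemma 6 needs colours of A that have not been specified, we choose unused ones. This is possible because a ≥ 18.

*Step 1: L ∩ A = ∅.* The root y misses no colour of A. Suppose that φ(yw) = k ∈ A with w loose. Load w while protecting {k}, and release yw. Then the root misses k, a contradiction.

*Step 2: no z ∈ Z is loose, and M(z) ∩ A = ∅.* If z is loose, load w(z), z while protecting {k(z)}. If φ(zv) = j ∈ A with v loose, load w(z), v while protecting {k(z), j}. Either outcome contradicts Lemma 5.

*Step 3: M(z) ∩ L = ∅.* Suppose that φ(zv) = j ∈ L with v loose. We protect {k(z), j}. If y misses j, load w(z), v. Otherwise y has an edge yu of colour j with u loose, and we load w(z), v, u, u.

Let β be the colour loaded at v, and let η, η′ be those loaded at u, if u is present. Apply Lemma 6 with r = y. The edges at x and y and the class of the key are unchanged, so z is still accessible. But now zv has colour β and v misses β′. This contradicts Lemma 5.

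*Step 4: M(z₁) ∩ M(z₂) = ∅ for distinct z₁, z₂ ∈ Z.* Suppose that φ(z₁v₁) = φ(z₂v₂) = j, with v₁ and v₂ loose. Write kᵢ = k(zᵢ). By Steps 1–3, the colours k₁, k₂, j are distinct and lie outside A, and y sees j. Number the vertices so that, if y misses exactly one of k₁ and k₂, it misses k₁.

Load w(z₁), w(z₂), v₁, v₁, v₂ while protecting {k₁, k₂, j}. Call the loaded colours α₁, α₂, η, η′, β, respectively. Then perform the following operations.

1. If y sees k₁, release the edge from y to w(z₁) using (α₁, c₀), where c₀ is any colour missing at y. In this case y also sees k₂ and j, so c₀ ∉ {k₂, j}.
2. Shift k₁. The root is now z₁, and xy has colour k₁.
3. Apply Lemma 6(ii) to the edge z₂v₂, with r = z₁, u = v₁ and c = k₁.
4. Shift k₁ again. The previous operation preserved the edges at x and z₁, so this is possible and returns the root to y.

None of these operations changes the class of k₂ or of α₂. Hence z₂ is accessible, with key α₂ or with no key. But z₂v₂ now has colour β and v₂ misses β′. This contradicts Lemma 5. ∎

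**Corollary 9.** *Let R be a set of low vertices containing x, and put ℓ(v) = |N[v] ∩ R|. Then p = |Z| satisfies*

$$p\ge \operatorname{def}(y)+1,\qquad \ell(y)\le p+|T|,\qquad \sum_{z\in Z}\ell(z)\le D+p|T|.$$

*Proof.* Since L ∩ A = ∅, we have p = |L|. This equals def(y) + 1 plus the number of loose neighbours of y. Every vertex of R ∖ {x} is tied or loose, and y is not loose. The first two inequalities follow.

No z ∈ Z is loose, so ℓ(z) ≤ 1 + |M(z)| + |T|. Lemma 8 gives p + Σ|M(z)| ≤ D. Summing over Z gives the third inequality. ∎

## 3. Proofs of Theorems 2 and 1

### Proof of Theorem 2

Put ℓ(v) = |N[v] ∩ R|. For x ∈ R, define

$$\mu(x)=\sum_{v\in N[x]}\frac1{\ell(v)}.$$

The values μ(x), for x ∈ R, sum to |N[R]|. So it suffices to prove μ(x) ≥ 3 for each x ∈ R. Put D = d(x) − 1.

Apply Section 2 with a neighbour y of x that maximises ℓ(y). Let e be any real number with e ≥ |T|. Use Corollary 9 and the Cauchy–Schwarz inequality on Z, and use ℓ(v) ≤ ℓ(y) for the other neighbours of x. This gives

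$$\mu(x)\ge\frac1{\ell(x)}+\frac{p^2}{D+pe}+\frac{D+1-p}{p+e}.\tag{2}$$

By (1), we may take e = 2D/17. Writing q = p/e, we then have

$$\mu(x)\ge\frac1{\ell(x)}+\frac{q^2}{q+17/(2e)}+\frac{17/2-q}{q+1}.\tag{3}$$

*Case 1: D ≥ 34.* Here e ≥ 4, so (3) gives

$$\mu(x)-3\ge\frac{q^2}{q+17/8}+\frac{17/2-q}{q+1}-3=\frac{q^3-3q^2-3q+187/16}{(q+17/8)(q+1)}.$$

On q ≥ 0, the minimum of q³ − 3q² − 3q is −5 − 4√2 > −11, attained at q = 1 + √2. Hence μ(x) > 3.

*Case 2: D ≤ 33 and x has a neighbour in R.* Apply Section 2 with this neighbour as y instead. Then p ≥ 18, and |T| ≤ 3 by (1). Corollary 9 and Cauchy–Schwarz give μ(x) ≥ p²/(33 + 3p) > 3.

*Case 3: D ≤ 33 and x has no neighbour in R.* Now ℓ(x) = 1. If D ≥ 9, then e ≥ 1, and (3) gives

$$\mu(x)-3\ge\frac{q^2}{q+17/2}+\frac{17/2-q}{q+1}-2=\frac{q(q-3)^2+(2q-7)^2+25/4}{(q+17/2)(q+1)}>0.$$

If D ≤ 8, then T is empty by (1). Take e = 0 in (2) and apply the AM–GM inequality twice:

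$$\mu(x)\ge \frac{p^2}{D}+\frac Dp+\frac1p\ge2\sqrt p+\frac1p\ge3.$$

This covers all cases. ∎

### Proof of Theorem 1

Suppose that G is not Hamiltonian. Let H be an edge-maximal non-Hamiltonian graph on V(G) that contains G. Then H has a Hamilton path.

We use Pósa's rotation argument [11]. Let P be a Hamilton path of H starting at a vertex u. Given a Hamilton path u … vv′ … w with vw ∈ E(H), a *rotation* replaces vv′ by vw, so that v′ becomes the last vertex. Let R be the set of last vertices of all paths obtained from P by sequences of rotations, including P itself.

Suppose that v ∉ R has no P-neighbour in R. Every edge deleted by a rotation has an end in R, so v has the same neighbours on all these paths. If v were adjacent in H to some w ∈ R, then the successor of v on a path ending at w would be in R, a contradiction.

Thus N_G[R] ⊆ N_P[R]. Since R contains an end of P, we get |N_G[R]| ≤ 3|R| − 1. By Theorem 2, R contains a vertex w with d_G(w) ≥ Δ − 16 ≥ n/2.

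Repeat the argument with a Hamilton path starting at w. We obtain a Hamilton path v₁ … vₙ of H whose ends both have degree at least n/2. By the pigeonhole principle, some i satisfies v₁vᵢ₊₁ ∈ E(H) and vᵢvₙ ∈ E(H). So H is Hamiltonian, a contradiction. ∎

## 4. Non-Hamiltonian critical graphs

### Proof of Theorem 4(a)

Take K_{2m} on ℤ_{2m−1} ∪ {∞}. Give the edge {i, j} colour i + j, and the edge {i, ∞} colour 2i. This is a proper colouring with 2m − 1 colours. The edges {2i − 1, 2i}, for 1 ≤ i ≤ m − 1, form a matching with distinct colours. Call it the *special matching*.

We build two disjoint pieces, each coloured from a set of Δ colours.

- If Δ is odd, each piece is K_{Δ+1} with its special matching deleted.
- If Δ is even, the first piece is K_Δ with its special matching recoloured in the unused Δ-th colour. The second is obtained from K_{Δ+2} by deleting the special matching and the whole colour class of one of its edges, and discarding that colour.

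The pieces have 2Δ + 2 vertices in total. They contain Δ − 1 disjoint pairs of vertices such that both vertices of a pair miss the same single colour. Within a piece, different pairs miss different colours. All other vertices miss no colour.

Permute the colours in each piece so that the pairs are {aᵢ, bᵢ}, missing colour i, for 1 ≤ i ≤ Δ − 1. Each piece has two unpaired vertices if Δ is odd, and at most four if Δ is even. So every unpaired vertex has a paired neighbour.

Add a vertex u adjacent to all the aᵢ, a vertex v adjacent to all the bᵢ, and a vertex x adjacent to u and v. The resulting graph G₀ has odd order 2Δ + 5, and every vertex except x has degree Δ. Hence G₀ is overfull and is not Δ-edge-colourable. On the other hand, G₀ − x is Δ-edge-colourable: give uaᵢ and vbᵢ colour i.

Let G be a minimal subgraph of G₀ that is not Δ-edge-colourable. By Vizing's theorem, G is Δ-critical. It contains x, and so it contains xu and xv. By VAL, all the aᵢ and bᵢ have degree Δ in G. Thus G contains all their neighbours and spans G₀.

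Finally, G − {u, v} has at least three components, so G is not Hamiltonian. ∎

### The constant 1/3 in Theorem 3

Let Δ ≥ 5 be odd, and take the graph G just constructed. We apply a standard Hajós-type replacement. Form G′ by deleting xu and adding a copy of K_{Δ+1} − ss′, together with the edges xs and s′u.

By parity, xs and s′u would have the same colour in any Δ-edge-colouring of G′. This would yield a colouring of G, so G′ is not colourable.

For each edge f ≠ xu of G, a colouring of G − f yields one of G′ − f. So a Δ-critical subgraph of G′ contains G − xu. By 2-connectivity it contains xs and s′u, and by VAL it contains all the other new edges. Hence G′ is Δ-critical.

The graph G′ has order 3Δ + 6. It is not Hamiltonian, since G′ − {u, v} has at least three components. Its only vertex of degree 2 is x. The graph G − {x, v} is connected, because x is a leaf of the connected graph G − v. Therefore G′ − N[x] is connected, and the characterisation in Theorem 3 fails for G′.

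## 5. Large graphs

We need a form of the Bondy–Chvátal closure [1] with prescribed edges. A *linear forest* is a disjoint union of paths.

**Lemma 10.** *Let J be either a complete graph on a set U, in which case put W = U, or a complete bipartite graph with parts U and W. Let F be a linear forest on V(J) with at most t edges. In the bipartite case, assume that F has no edge inside W and exactly |U| − |W| edges inside U.*

*Let Q be a spanning subgraph of J with δ(Q) ≥ 3t + 2, in which all but at most t vertices have degree greater than (|U| + t)/2. Then Q ∪ F has a Hamilton cycle containing F.*

*Proof.* First, J ∪ F has such a cycle. This is clear if J is complete. In the bipartite case, regard isolated vertices as paths. The condition on F implies that as many of its paths have both ends in U as have both ends in W. So the paths can be joined cyclically by edges of J.

Next, let uw ∈ E(J) ∖ E(Q), with u ∈ U, w ∈ W and d_Q(u) + d_Q(w) > |U| + t. We claim that adding uw to Q does not change whether the required cycle exists.

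If it did, Q ∪ F would have a Hamilton path from u to w containing F. Orient this path from u. At most |U| of its edges have their tail in U. Among these, d_Q(w) have their tail in N_Q(w), and d_Q(u) have their head in N_Q(u). More than t edges have both properties, so some such edge vv′ is not in F. Replacing vv′ by vw and uv′ gives the required cycle in Q ∪ F. This proves the claim.

We may therefore add all edges of J between vertices of degree greater than (|U| + t)/2. These vertices then have degree at least |W| − t − 1 ≥ |U| − 2t − 1. Since δ(Q) ≥ 3t + 2, we may next add all edges of J incident with them. Now every vertex has degree at least |U| − 2t − 1, so we may add all remaining edges of J. ∎

### Proof of Theorem 3

If d(x) = 2 and G − N[x] is disconnected, then deleting N(x) leaves at least three components. So G is not Hamiltonian.

Suppose that the converse fails for some ε > 0. Take a sequence of counterexamples G with n → ∞. Asymptotic notation refers to this sequence, and we pass to subsequences when needed. By Theorem A,

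$$\operatorname{def}(V(G))=\Delta-2.\tag{4}$$

Let x be a vertex of minimum degree. By (4), def(x) ≥ 1, and every other vertex has degree greater than Δ/2.

**Step 1: the global structure.** This step follows the usual analysis of dense, nearly regular graphs that do not expand; compare [7].

Choose distinct s, s′ ∈ N(x). Form a digraph from G − {x, s′} by replacing each edge by two opposite arcs. Then replace the arcs entering s by arcs to s from N(s′) ∖ {x, s}. A directed Hamilton cycle would give a Hamilton cycle of G through s′xs. All in- and out-degrees are at least n/7.

By Theorem B, there is a constant τ > 0 such that, for each fixed 0 < ν ≤ τ, these digraphs are eventually not robust (ν, τ)-outexpanders. Let ν tend to 0 slowly. We obtain sets S, S′ ⊆ V(G), where S′ consists of the vertices with at least νn neighbours in S, such that

$$\tau n-o(n)\le|S|\le(1-\tau)n,\qquad |S'|\le |S|+o(n).$$

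There are o(n²) ordered adjacent pairs (v, w) with v ∈ S and w ∉ S′. By (4), the number with v ∉ S and w ∈ S′ is at most

$$\Delta|S'|-\bigl(\Delta|S|-\Delta-o(n^2)\bigr)\le o(n^2).$$

Put X₀ = S ∩ S′ and Y₀ = V(G) ∖ (S ∪ S′). It follows that all but o(n²) edges lie inside X₀, lie inside Y₀, or join S ∖ S′ to S′ ∖ S. By (4), all but o(n) vertices are incident with Δ − o(n) edges of these types. Call these vertices *typical*. There are two cases.

**(I)** No vertex of (S ∖ S′) ∪ (S′ ∖ S) is typical. Then this set has size o(n). So X₀ and Y₀ both have linear size and contain typical vertices. Hence each has size at least Δ − o(n).

**(II)** One of S ∖ S′ and S′ ∖ S contains a typical vertex. Then the other has size at least Δ − o(n), so it too contains a typical vertex. Thus both have size at least Δ − o(n), and

$$|X_0|+|Y_0|\le n-2\Delta+o(n)\le\Delta-3\varepsilon n+o(n).$$

Hence X₀ ∪ Y₀ has no typical vertex and has size o(n). So G can be made bipartite by deleting o(n²) edges.

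**Step 2: case (I).** Partition V(G) ∖ {x} into X and Y as follows. Put the typical vertices of X₀ in X and those of Y₀ in Y. Put each remaining vertex in a part containing at least half of its typical neighbours other than x.

Every vertex of X ∪ Y has at least Δ/4 − o(n) neighbours in its own part, and all but o(n) have Δ − o(n). Each part has size at most n − Δ + o(n) ≤ 2Δ − 3εn + o(n). So Lemma 10, with a suitable t = o(n), applies to G[X] and to G[Y] with any linear forest of at most two edges. These prescribed edges need not belong to G.

Let Γ be the set of edges between X and Y.

*Suppose that x has neighbours in both parts.* We claim that there are u ∈ N(x) ∩ X, v ∈ N(x) ∩ Y, and an edge u′v′ ∈ Γ with u′ ∈ X ∖ {u} and v′ ∈ Y ∖ {v}.

If d(x) = 2, this holds because G − N[x] is connected. Otherwise we may assume that x has two neighbours in X. If the claim fails, every vertex of N(x) ∩ Y meets all edges of Γ. The set Γ is nonempty, since x is not a cut vertex. So N(x) ∩ Y is a single vertex, and it is a cut vertex of G. This contradiction proves the claim.

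Lemma 10 gives a Hamilton u–u′ path of G[X] and a Hamilton v–v′ path of G[Y]. Together with uxv and u′v′, they form a Hamilton cycle of G.

*Suppose instead that N(x) lies in one part, say X.* By 2-connectivity, Γ contains disjoint edges u₁v₁ and u₂v₂, with u₁, u₂ ∈ X. If N(x) = {u₁, u₂}, the connectivity of G − N[x] gives an edge of Γ avoiding u₁ and u₂. This edge is disjoint from one of our two edges, and we use it in place of the other.

We can therefore choose distinct u, u′ ∈ N(x) with {u, u′} ≠ {u₁, u₂}. Apply Lemma 10 to G[X] with prescribed edges uu′ and u₁u₂. Replace uu′ by uxu′. Replace u₁u₂ by the edge u₁v₁, a Hamilton v₁–v₂ path of G[Y], and the edge v₂u₂. Again G is Hamiltonian. So case (I) is impossible.

**Step 3: case (II).** Choose a maximum cut (U, W) of G, and subject to this maximise j = |U| − |W| ≥ 0. Write e(U) and e(W) for the numbers of edges inside the parts. Then e(U) + e(W) = o(n²), and every vertex has at least half of its neighbours across the cut. Counting degrees gives

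$$2e(U)=2e(W)+\Delta j-\operatorname{def}(U)+\operatorname{def}(W).$$

Hence j = o(n), and (4) gives

$$e(U)\ge (j-1)\Delta/2+1+\operatorname{def}(W).\tag{5}$$

We construct a linear forest F ⊆ G that has two edges at x, exactly j edges inside U, and none inside W.

If j ≥ 1, x ∈ U, and x has a neighbour in U, start with one edge from x to U and one from x to W. Otherwise start with two edges from x across the cut. These two edges exist: if not, then d(x) = 2 and x has one neighbour in each part. Since here j = 0 or x ∈ W, moving x would give a maximum cut with larger imbalance.

Now add edges of G[U] one at a time, keeping a linear forest, until there are j edges inside U. Suppose that the process gets stuck with at most j − 1 such edges. Then every edge of G[U] meets an internal vertex of a path of F, or joins the two ends of one path. Charge the edge to such a path.

The graph G[U] has maximum degree at most Δ/2. Consider a nontrivial path of F with m edges inside U.

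- If it avoids x, it is charged at most (m − 1)Δ/2 + 1 ≤ mΔ/2 times.
- If it contains x, at most m of its internal vertices are incident with edges of G[U], and both its ends are in U only if x ∈ W. So it is charged at most mΔ/2 times if x ∈ U, and at most mΔ/2 + 1 times if x ∈ W.

Thus e(U) ≤ (j − 1)Δ/2 if x ∈ U, and e(U) ≤ (j − 1)Δ/2 + 1 if x ∈ W. Since def(x) ≥ 1, both bounds contradict (5). So F exists, and it has at most j + 2 = o(n) edges.

Let Q consist of the edges of G across the cut, together with all pairs joining x to the opposite part. Then δ(Q) ≥ Δ/4, and all but o(n) vertices have degree at least Δ − o(n). Also |U| = n/2 + o(n). So Lemma 10, with a suitable t = o(n), gives a Hamilton cycle of Q ∪ F containing F.

Since F already contains two edges at x, this cycle uses none of the added pairs. It therefore lies in G, which is the final contradiction. ∎

### Proof of Theorem 4(b)

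Let Δ be large, and let G be a non-Hamiltonian Δ-critical graph with n ≤ 2Δ + 4. Theorem A gives (4) and shows that n is odd, so n ≤ 2Δ + 3.

By Theorem 3, there is a vertex x of degree 2 such that V(G) ∖ N[x] splits into nonempty sets C₁ and C₂ with no edges between them. We have |C₁| + |C₂| ≤ 2Δ. By (4), every vertex other than x has degree Δ.

At most 2Δ − 2 edges join N(x) to C₁ ∪ C₂, and each Cᵢ receives at least one of them. Each vertex of Cᵢ has at least Δ + 1 − |Cᵢ| neighbours in N(x). Hence |Cᵢ| ≥ Δ − 1. Equality is impossible, because Cᵢ would then receive all 2Δ − 2 edges.

So |C₁| = |C₂| = Δ. Then at least 2Δ edges join N(x) to C₁ ∪ C₂, a contradiction. ∎
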